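\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\samp}{sc}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dec}{Dec}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\uni}{\mathcal{X}}
\newcommand{\sep}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rendiv}{\mathrm{D}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}
\title{\Large Instance-Optimal Private Query Release by a Difference of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
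B\l{}asiok, Bun, Nikolov, and Steinke bounded the sample complexity of
answering a workload of statistical queries under concentrated differential
privacy in terms of its separation numbers, and showed that the result is
optimal for constant average error. They proved two upper bounds, using two
mechanisms. We give one short proof of both. Our mechanism adds Gaussian noise
once and solves one linear program. Its analysis consists of a telescoping
difference of squares and the elementary bound on the maximum of finitely many
Gaussians. The proof also lowers the power of $\log(1/\alpha)$ in each bound,
where $\alpha$ is the error, and it applies to local differential privacy
after a change of noise distribution.
\end{abstract}

\section{Introduction}

How much data does one need in order to answer a given collection of queries
privately? The number of queries is a poor guide, since queries with nearly the
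same answers should cost little more than one of them. B\l{}asiok, Bun,
Nikolov, and Steinke~\cite{BBNS} showed that, for concentrated differential
privacy and constant average error, what matters is how many data points the
queries can tell well apart. Their algorithms are efficient and attain the
optimal sample complexity, in this regime, on every workload.

In this work we give a simpler proof of their result. The earlier approach
reduces the problem to instances of the projection mechanism~\cite{NTZ}. Ours
writes the squared error, up to a small remainder, as a single inner product.
One factor of this inner product can be released privately, and the other has
small correlation with the noise used to release it.

\subsection{Background}

A workload of $m$ statistical queries assigns to each possible data point a
vector in $[0,1]^m$, and asks for the average of these vectors over the
dataset. As in~\cite{BBNS}, we identify a data point with its vector. Query
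release then becomes the \emph{mean point problem}: a finite universe
$\uni\subseteq[0,1]^m$ is given explicitly, the private input is
$X=(x_1,\dots,x_n)\in\uni^n$ with $n\ge1$, and the task is to estimate
$\bar X=\frac1n\sum_i x_i$. The \emph{average error} of an algorithm $\alg$ is
\[
  \err(\uni,\alg,n)=\max_{X\in\uni^n}
  \Big(\frac1m\,\E\|\alg(X)-\bar X\|_2^2\Big)^{1/2}.
\]
Datasets are \emph{neighbors} if they differ in one entry.

\begin{defn}[\cite{BunS16}]
An algorithm $\alg$ is $\rho$-zCDP if the R\'enyi divergences between its
outputs on neighbors $X,X'$ obey
$\rendiv_\gamma(\alg(X)\|\alg(X'))\le\gamma\rho$ for every order $\gamma>1$.
\end{defn}

A subset of $\uni$ is \emph{$t$-separated} if its points are at Euclidean
distance more than $t\sqrt m$ from one another. The \emph{separation number}
$\sep(\uni,t)$ is the largest size of such a subset.

\subsection{Main Results}

The center of the cube has error at most $1/2$ on every dataset, so in upper
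bounds we assume that the target error satisfies $0<\alpha\le1/2$. Put
\[
  k=\lceil\log_2(4/\alpha)\rceil,\qquad
  \Gamma=\sum_{j=1}^k4^{-j}\sqrt{\log\sep(\uni,2^{-j})}.
\]
The bounds of~\cite{BBNS} are stated in terms of
\[
  S_1=\sup_{t\ge\alpha/8}t\sqrt{\log\sep(\uni,t)},\qquad
  S_2=\sup_{t\ge\alpha/8}t^2\sqrt{\log\sep(\uni,t)}.
\]
Since $\alpha/8<2^{-k}\le\alpha/4$, the $j$-th term of $\Gamma$ is at most
$2^{-j}S_1$ and at most $S_2$. Hence
\begin{equation}\label{eq:gamma}
  \Gamma\le\min\{S_1,\ kS_2\}.
\end{equation}

\subsubsection{Average Error}

\begin{theorem}\label{thm:main}
For every $\rho>0$ and every finite $\uni\subseteq[0,1]^m$, the algorithm
$\alg$ of Section~\ref{sec:cdp} is $\rho$-zCDP and has
$\err(\uni,\alg,n)\le\alpha$ whenever
$n\ge136\sqrt k\,\Gamma/(\alpha^2\sqrt\rho)$. In particular, for an absolute
constant $C$, it suffices that
\begin{equation}\label{eq:main}
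  n\ge\frac{C}{\alpha^2\sqrt\rho}\cdot
  \min\Big\{\log(1/\alpha)^{1/2}\,S_1,\ \ \log(1/\alpha)^{3/2}\,S_2\Big\}.
\end{equation}
The running time is polynomial in the size of the input, that is, in
$|\uni|$, $m$, $n$ and $\log(1/\alpha)$.
\end{theorem}

This contains both main upper bounds of~\cite{BBNS}. Theorem~1.2 there, for the
Coarse Projection Mechanism, has $\log(1/\alpha)\,S_1$ in place of the minimum
in~\eqref{eq:main}. Theorem~1.3, for the Chaining Mechanism, has
$\log(1/\alpha)^{5/2}S_2$.

It is worth comparing the proofs. Both earlier ones rest on the analysis of the
projection mechanism and on a lemma for combining mechanisms over a Minkowski
sum. The first then estimates a Gaussian mean width with Dudley's inequality.
The second builds a chain of subuniverses, runs a projection mechanism on each,
and composes the results. We keep only the covers of $\uni$ at scales $2^{-j}$.
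If $e_j$ is the part of the error that remains after subtracting the
approximation at scale $2^{-j}$, then
\[
  \|e_0\|^2-\|e_k\|^2=\sum_{j=1}^k\ip{e_{j-1}-e_j,\ e_{j-1}+e_j}.
\]
The sums on the right tell us what to release, and the differences tell us in
which directions to fit the released vector. This identity replaces the
projection analysis, the reduction to subproblems, and the appeal to Dudley's
inequality. It also explains the exponent $3/2$: here the contributions of the
scales add up in the squared error, whereas in~\cite{BBNS} they add up in the
error.

\subsubsection{Instance-Optimality}

Let $\samp_\rho(\uni,\alpha)$ be the least $n$ at which some $\rho$-zCDP
algorithm has average error at most $\alpha$. To make the optimality claim
self-contained, we also prove the packing lower bound
\cite[Theorem~1.4]{BBNS}. The proof, in the appendix, uses H\"older's
inequality in place of mutual information and Fano's inequality.

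\begin{theorem}\label{thm:lb}
Let $\uni\subseteq[0,1]^m$ be finite, $\alpha,\rho>0$, $t\ge4\alpha$, and
$n=\samp_\rho(\uni,\alpha)$. Then
\[
  \Big\lceil\frac{4\alpha n}{t}\Big\rceil
  \ge\frac{\sqrt{\log\sep(\uni,t)}}{2\sqrt\rho},
  \qquad\text{and, if $\rho\le1$,}\qquad
  n\ge\frac{t\sqrt{\log\sep(\uni,t)}}{30\,\alpha\sqrt\rho}.
\]
\end{theorem}

The first inequality, at error $\alpha/32$ and $t=\alpha/8$, gives
$\samp_\rho(\uni,\alpha/32)\ge\Gamma/(2\sqrt\rho)$. So for constant $\alpha$,
every $\rho$ and every $\uni$, our mechanism needs only
$O(\samp_\rho(\uni,\alpha/32))$ samples. This is instance-optimality in the
sense of~\cite{BBNS}. For general $\alpha$ and $\rho\le1$, the second
inequality shows that the ratio is
$O(\alpha^{-1}\log(1/\alpha)^{1/2})$.\footnote{The second inequality is stated
in~\cite{BBNS} for all $\rho>0$, but some restriction is necessary. For
$\uni=\{0,1\}$ and $n=1$, flipping the input with probability $1/(1+e^\rho)$ is
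$\rho$-zCDP and has error at most $\alpha=e^{-\rho/2}$, while
$1/(\alpha\sqrt\rho)\to\infty$ as $\rho\to\infty$.}

\subsubsection{Local Differential Privacy}

The accuracy analysis uses only that the noise is subgaussian, so it carries
over to the local model.

\begin{theorem}\label{thm:ldp}
For $0<\eps\le1$ there is a non-interactive, polynomial-time $\eps$-LDP
protocol which, on any finite $\uni\subseteq[0,1]^m$, has average error at most
$\alpha$ whenever
\[
  n\ge\frac{C}{\alpha^4\eps^2}\cdot
  \min\Big\{\log(1/\alpha)\,S_1^2,\ \ \log(1/\alpha)^3S_2^2\Big\},
\]
where $C$ is an absolute constant.
\end{theorem}

The two protocols of \cite[Theorem~1.6]{BBNS}, which are also constructed for
bounded $\eps$, have exponents $2$ and $6$ on the logarithms. That paper further
treats worst-case error and proves a lower bound in the local model. We do not
revisit those two results.

\subsection{Related Work}

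The closest work is~\cite{BBNS}, and we know of no later proof of its bounds
for concentrated privacy. From it we take the use of covers at dyadic scales,
which goes back to the chaining method~\cite{Dudley67}, and the idea that finer
scales should receive less noise. What is new here is the identity in
Lemma~\ref{lm:identity} and the mechanism built on it.

The remaining ingredients are familiar. Fitting a distribution to noisy answers
by linear programming was introduced to differential privacy by Barak et
al.~\cite{Barak07}. Measuring the fit by the largest correlation of the residual
with a fixed family of vectors is the idea behind minimum distance
estimates~\cite{Yatracos85} and the Dantzig selector~\cite{CandesT07}. Our local
randomizer is the Gaussian version, given in~\cite{BBNS}, of the one of Duchi,
Jordan, and Wainwright~\cite{DJW}. Other treatments of the local projection
mechanism at a single scale appear in~\cite{Bassily18,Ghazi24}. The lower bound
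follows the usual packing and padding scheme~\cite{HardtT10,BunUV14,BunS16}.

For pure differential privacy, Nikolov~\cite{Nikolov23} obtained an efficient
instance-optimal mechanism by combining the coarse cover of~\cite{BBNS} with a
Johnson--Lindenstrauss transform. Fitzsimons~\cite{Fitzsimons26} recently proved
the conjectured square-root rate for worst-case error, in terms of $|\uni|$ and
$m$. We use neither result.

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural unless a base is shown, and $\|\cdot\|$ is the Euclidean
norm. From now on we divide all points by $\sqrt m$. Thus $\uni$ lies in the
unit ball, and the factors involving $m$ disappear from the definitions of error
and separation.

If $f$ is a vector-valued function on $\uni$ and $\nu\in\R^\uni$, we write
$f(\nu)=\sum_{x\in\uni}\nu(x)f(x)$. This is linear in both $f$ and $\nu$. The
letter $p$ always denotes the empirical distribution of the dataset, so
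$f(p)=\frac1n\sum_if(x_i)$.

\subsection{Concentrated and Local Differential Privacy}

The R\'enyi divergence is
$\rendiv_\gamma(P\|Q)=\frac1{\gamma-1}\log\E_Q[(dP/dQ)^\gamma]$, and is infinite
unless $P$ is absolutely continuous with respect to $Q$. We use two standard
facts~\cite{BunS16}: postprocessing does not increase it, and
\begin{equation}\label{eq:gauss}
  \rendiv_\gamma\big(N(u,\sigma^2I)\,\|\,N(v,\sigma^2I)\big)
  =\frac{\gamma\|u-v\|^2}{2\sigma^2}.
\end{equation}

In a non-interactive local protocol, the holder of each $x_i$ independently
sends one randomized message to a server, which computes the output. The
protocol is \emph{$\eps$-LDP} if changing $x_i$ changes the probability of any
set of values of the $i$-th message by a factor of at most $e^\eps$.

\subsection{Subgaussian Random Variables}

A random vector $Z$ is \emph{$\sigma$-subgaussian} if
$\E e^{\ip{\theta,Z}}\le e^{\sigma^2\|\theta\|^2/2}$ for all $\theta$. This holds
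for $Z\sim N(0,\sigma^2I)$. The property passes to $-Z$ and to every block of
coordinates of $Z$.

\begin{lemma}[Folklore]\label{lm:max}
If $Z$ is $\sigma$-subgaussian and $V$ is a finite set of vectors of norm at
most $R$, then $\E\max_{v\in V}\ip{v,Z}\le\sigma R\sqrt{2\log|V|}$.
\end{lemma}
\begin{proof}
For $\lambda>0$, Jensen's inequality bounds the left side by
$\lambda^{-1}\log\sum_{v}\E e^{\lambda\ip{v,Z}}
\le\lambda^{-1}\log|V|+\lambda\sigma^2R^2/2$. Take the infimum over $\lambda$.
\end{proof}

\section{A Decomposition of the Squared Error}\label{sec:decomp}

For $1\le j\le k$, greedily choose an inclusion-maximal $2^{-j}$-separated
subset of $\uni$, and let $\pi_j(x)$ be a point of this subset nearest to $x$.
Set $\pi_0(x)=0$. By maximality, the residuals $r_j(x)=x-\pi_j(x)$ satisfy
$\|r_j(x)\|\le2^{-j}$, and this holds for $j=0$ too. Define
$\phi,\psi:\uni\to(\R^m)^k$ by their blocks
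\begin{equation}\label{eq:maps}
  \phi_j=2^{-j}(r_{j-1}-r_j),\qquad \psi_j=2^{j}(r_{j-1}+r_j)
  \qquad(1\le j\le k).
\end{equation}
For every $x\in\uni$ we have $\|\phi_j(x)\|\le3\cdot4^{-j}$ and
$\|\psi_j(x)\|\le3$, and hence $\|\psi(x)\|\le3\sqrt k$.

\begin{lemma}\label{lm:identity}
For every $\nu\in\R^\uni$, we have
$\|r_0(\nu)\|^2=\|r_k(\nu)\|^2+\ip{\phi(\nu),\psi(\nu)}$.
\end{lemma}
\begin{proof}
Sum $\ip{\phi_j(\nu),\psi_j(\nu)}=\|r_{j-1}(\nu)\|^2-\|r_j(\nu)\|^2$ over $j$.
\end{proof}

We will release a noisy copy $Y$ of $\psi(p)$. To estimate the mean from it,
consider the seminorm
\[
  \|v\|_*=\max_{x,y\in\uni}\ip{\phi(x)-\phi(y),\,v}.
\]
Find a probability distribution $q$ on $\uni$ that minimizes $\|\psi(q)-Y\|_*$,
and let $\dec(Y)=\sum_xq(x)\,x$ be its mean. This is a linear program: minimize
$\tau$ subject to $\ip{\phi(x)-\phi(y),\psi(q)-Y}\le\tau$ for all $x,y\in\uni$.

\begin{lemma}\label{lm:decode}
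If $Y=\psi(p)+Z$ and $Z$ is $\sigma$-subgaussian, then
\[
  \E\|\dec(Y)-\bar X\|^2\le\alpha^2/4+24\,\sigma\Gamma .
\]
In particular, the left side is at most $\alpha^2$ when
$\sigma\Gamma\le\alpha^2/32$.
\end{lemma}
\begin{proof}
Let $\nu=q-p$. Then $\dec(Y)-\bar X=r_0(\nu)$, and
$\|r_k(\nu)\|\le2\cdot2^{-k}\le\alpha/2$. The vector $\phi(\nu)$ is the average
of $\phi(x)-\phi(y)$ over $x\sim q$ and $y\sim p$. Therefore
\[
  \ip{\phi(\nu),\psi(\nu)}\le\|\psi(\nu)\|_*
  \le\|\psi(q)-Y\|_*+\|\psi(p)-Y\|_*\le2\|Z\|_*,
\]
where the last step holds because $q$ fits $Y$ at least as well as $p$ does.
By Lemma~\ref{lm:identity}, the squared error is at most
$\alpha^2/4+2\|Z\|_*$.

The block $\phi_j=2^{-j}(\pi_j-\pi_{j-1})$ takes at most $\sep(\uni,2^{-j})^2$
values, each of norm at most $3\cdot4^{-j}$. So Lemma~\ref{lm:max} gives
\[
  \E\max_{x\in\uni}\ip{\phi(x),Z}
  \le\sum_{j=1}^k\E\max_{x\in\uni}\ip{\phi_j(x),Z_j}\le6\sigma\Gamma .
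\]
Adding the same bound for $-Z$, we get $\E\|Z\|_*\le12\sigma\Gamma$.
\end{proof}

\section{An Algorithm for Concentrated Differential Privacy}\label{sec:cdp}

The algorithm $\alg$ has two steps.
\begin{enumerate}
\item Compute $Y=\frac1n\sum_{i=1}^n\psi(x_i)+Z$, where $Z\sim N(0,\sigma^2I)$
  and $\sigma^2=18k/(\rho n^2)$.
\item Output $\dec(Y)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $\psi$ and $\dec$ do not depend on the dataset. Replacing one entry
moves $\psi(p)$ by at most $6\sqrt k/n$, so $\alg$ is $\rho$-zCDP
by~\eqref{eq:gauss} and postprocessing.

If $n\ge136\sqrt k\,\Gamma/(\alpha^2\sqrt\rho)$, then
$\sigma\Gamma\le\sqrt{18}\,\alpha^2/136\le\alpha^2/32$, and the error is at most
$\alpha$ by Lemma~\ref{lm:decode}. Condition~\eqref{eq:main} suffices
by~\eqref{eq:gamma} and $k\le4\log_2(1/\alpha)$.

Finally, the algorithm makes $k$ greedy passes through $\uni$, samples $km$
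Gaussians, and solves a linear program with $|\uni|+1$ variables and
$O(|\uni|^2)$ constraints. An approximate solution is enough, since missing the
optimum by $\eta$ adds only $\eta$ to the bound in Lemma~\ref{lm:decode}.
\end{proof}

\begin{remark}
The logarithm multiplying $S_1$ in~\eqref{eq:main} can be removed. Replace the
weights $2^{\mp j}$ in~\eqref{eq:maps} by $2^{\mp j/2}$.
Lemma~\ref{lm:identity} is unaffected, and Lemma~\ref{lm:decode} holds with
$\sum_j2^{-3j/2}\sqrt{\log\sep(\uni,2^{-j})}\le3S_1$ in place of $\Gamma$. Now
$\|\psi(x)\|\le3$, so we can take $\sigma^2=18/(\rho n^2)$, and
$n\ge408\,S_1/(\alpha^2\sqrt\rho)$ samples suffice.
\end{remark}

\section{An Algorithm for Local Differential Privacy}

In the local model only the first step of $\alg$ has to change. We use the
randomizer of~\cite{DJW,BBNS}, and include a proof of its properties.

\begin{lemma}\label{lm:local}
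Let $0<\eps\le1$. There is an efficient $\eps$-LDP randomizer which maps each
vector $v$ with $\|v\|\le1$ to a message $W$ such that $W-v$ is
$(8/\eps)$-subgaussian.
\end{lemma}
\begin{proof}
Draw $G\sim N(0,I)$, and then a sign $\xi\in\{\pm1\}$ with
$\E[\xi\mid G]=\frac\eps3\|v\|\sign\ip{G,v}$. Send $W=c\,\xi G$, where
$c=\frac3\eps\sqrt{\pi/2}$. The law of $G$ does not depend on $v$, and given $G$
each sign has probability between $(1-\eps/3)/2$ and $(1+\eps/3)/2$. The ratio
of these bounds is at most $1+\eps\le e^\eps$, which proves privacy.

For a unit vector $u$ we have $\E[G\sign\ip{G,u}]=\sqrt{2/\pi}\,u$, and so
$\E W=v$. Let $W'$ be an independent copy of $W$. By Jensen's inequality, the
symmetry of $W-W'$, and the fact that $\cosh$ is convex and even,
\[
  \E e^{\ip{\theta,W-v}}\le\E\cosh\ip{\theta,W-W'}
  \le\E\cosh(2\ip{\theta,W})=\E\cosh(2c\ip{\theta,G})=e^{2c^2\|\theta\|^2}.
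\]
Thus $W-v$ is $2c$-subgaussian, and $2c\le8/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Party $i$ applies Lemma~\ref{lm:local} to $\psi(x_i)/(3\sqrt k)$ and sends the
result $W_i$. The server outputs $\dec(Y)$ for
$Y=\frac{3\sqrt k}{n}\sum_iW_i$. By independence, $Y-\psi(p)$ is
$\sigma$-subgaussian with $\sigma=24\sqrt k/(\eps\sqrt n)$.
Lemma~\ref{lm:decode} gives error at most $\alpha$ once
$n\ge768^2\,k\Gamma^2/(\alpha^4\eps^2)$, and the theorem follows
from~\eqref{eq:gamma}.
\end{proof}

\appendix
\section{The Packing Lower Bound}

We need a form of group privacy~\cite{BunS16} for a single event. The
application of H\"older's inequality in its proof is the probability
preservation bound found in~\cite{Mironov17}.

\begin{lemma}\label{lm:group}
Let $\alg$ be $\rho$-zCDP, let $B$ be a measurable set of outputs, and put
$f(X)=\sqrt{-\log\Pr[\alg(X)\in B]}$. If $X$ and $X'$ differ in $s$ entries,
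then $f(X')\le f(X)+s\sqrt\rho$.
\end{lemma}
\begin{proof}
It is enough to treat $s=1$. Let $P,Q$ be the laws of $\alg(X),\alg(X')$, and
let $b=f(X')$. The claim is trivial if $b\le\sqrt\rho$, and follows from
absolute continuity if $b=\infty$. Otherwise, H\"older's inequality with
exponent $\gamma=b/\sqrt\rho>1$ gives
\[
  P(B)\le\big(\E_Q[(dP/dQ)^\gamma]\big)^{1/\gamma}Q(B)^{1-1/\gamma}
  \le\big(e^{\gamma\rho-b^2}\big)^{1-1/\gamma}=e^{-(b-\sqrt\rho)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\alg$ be $\rho$-zCDP with error at most $\alpha$ on datasets of size $n$.
Take a $t$-separated set $T\subseteq\uni$ of size $M=\sep(\uni,t)$. We may assume
$M\ge2$. Fix $x_0\in T$, and let $s=\lceil4\alpha n/t\rceil\le n$. For $x\in T$,
let $X_x$ consist of $s$ copies of $x$ followed by $n-s$ copies of $x_0$.

The closed balls $B_x$ of radius $st/(2n)$ about the means of these datasets are
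disjoint. By Markov's inequality,
\[
  \Pr[\alg(X_x)\notin B_x]\le\beta:=\Big(\frac{2\alpha n}{st}\Big)^2\le\frac14
  \qquad\text{for all }x\in T.
\]
Hence some $x\ne x_0$ has $\Pr[\alg(X_{x_0})\in B_x]\le\beta/(M-1)$. Put
$L=\log((M-1)/\beta)$. Lemma~\ref{lm:group}, applied to $B_x$, gives
$\sqrt L\le\sqrt{\log(4/3)}+s\sqrt\rho$. Since $L\ge\log4\ge4\log(4/3)$, we
conclude that
\begin{equation}\label{eq:pack}
  \sqrt{\log M}\le\sqrt L\le2s\sqrt\rho .
\end{equation}
This is the first inequality of the theorem.

For the second, suppose $\rho\le1$. If $s\ge2$, then $s\le8\alpha n/t$,
and~\eqref{eq:pack} gives $n\ge t\sqrt{\log M}/(16\alpha\sqrt\rho)$. If $s=1$,
then~\eqref{eq:pack} gives both $\beta\ge e^{-4}$ and
$\sqrt{\log M}\le2\sqrt\rho$, so
\[
  n=\frac{t\sqrt\beta}{2\alpha}\ge\frac{t}{2e^2\alpha}
  \ge\frac{t\sqrt{\log M}}{4e^2\alpha\sqrt\rho}.
\]
As $4e^2<30$, the second inequality holds in both cases.
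\end{proof}

\end{document}
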